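\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Skew fields of operators]
{Definability and first-order rigidity of skew fields \\
of differential and difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

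\begin{abstract}
We study the elementary equivalence versus isomorphism problem for
division rings. We treat a class that contains the Weyl skew fields,
the skew fields of nonabelian enveloping algebras in characteristic
zero and of quantum tori away from roots of unity, and all centrally
infinite function fields on Artin's list of noncommutative surfaces.
Every member of the class uniformly defines its finite subsets. Its
theory is therefore undecidable, and in characteristic zero we show
that Hilbert's tenth problem over it is unsolvable. Over a finitely
generated base field, each of the listed examples is characterized
by one sentence among all division rings that are finitely generated
over their centres. The same holds over an algebraically closed base
field once the cardinality is fixed. For arbitrary finitely generated
division rings we answer the problem in the negative, by constructing
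continuum many nonisomorphic ones with the same theory.
\end{abstract}
\maketitle

\section{Introduction}

The division rings of fractions of noetherian domains are the function
fields of noncommutative algebraic geometry. The basic examples are the
Weyl skew fields $D_n(k)$, which Gelfand and Kirillov \cite{GK} used
in the birational study of enveloping algebras. Their quantum
counterparts are the skew fields of quantum tori, which by a theorem
of Cauchon \cite{Ca} also arise from all quantum nilpotent algebras.
In dimension two, Artin \cite{Ar} proposed a complete list. Its
centrally infinite members are the Ore skew fields over function
fields of curves and the function fields of Sklyanin algebras.

The elementary equivalence versus isomorphism problem asks whether a
finitely generated field is determined by its first-order theory among
finitely generated fields. Its strong form asks for a single sentence
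that does this. After work of Rumely \cite{Ru}, Pop \cite{Po},
Poonen \cite{Poo} and others, the strong form was proved by Dittmann
and Pop \cite{DP}, conditionally on resolution of singularities in
characteristic two. They single out function fields over base fields
such as $\CC$ as a further problem. Finitely generated commutative
rings were treated by Aschenbrenner, Kh\'elif, Naziazeno and Scanlon
\cite{AKNS}.

On the noncommutative side, Kharlampovich and Myasnikov \cite{KM}
classified free associative algebras up to elementary equivalence.
Together with Sohrabi \cite{KMS} they developed the theory of rich
structures, in which first-order logic is as strong as weak second
order logic. Itai and Zilber \cite{IZ} interpreted arithmetic in a
many-sorted structure attached to the quantum $2$-torus. These results
do not apply to division rings. The divisibility arguments available
in polynomial rings disappear there, and the methods of \cite{DP} rest
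on local-global principles for commutative fields. We know of no
published answer to the problem for centrally infinite division rings,
even for $D_1(\QQ)$.

In this paper we answer the problem for finitely generated division
rings, negatively in general and positively for the standard examples.
We work with a class of division rings that we call of operator type.
It contains all the examples above that are centrally infinite, with
characteristic zero assumed in the differential and Sklyanin cases
(Proposition \ref{examples}). Theorem \ref{rich} shows that in each of
them the finite sets are uniformly definable. It also shows that, in
characteristic zero, $\NN$ is Diophantine. The base field is arbitrary
here, so the theorem covers $D_1(\CC)$ and $\CC_q(x,y)$ for $q$ not a
root of unity.

The strong form of the problem is proved in Theorem \ref{rigid} and
Corollary \ref{standard}, over both finitely generated and
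algebraically closed base fields. Nothing is assumed about the second
division ring except finite generation over its centre and, in the
algebraically closed case, its cardinality. Corollary \ref{weyl}
classifies the Weyl skew fields over all fields of characteristic zero
up to elementary equivalence. Finally, Theorem \ref{negative} gives
continuum many elementarily equivalent, pairwise nonisomorphic
division rings on three generators.

The main tool is the family of additive maps $w\mapsto hw-wf$. A
suitable member of it kills one homogeneous component of a ring of
operators and is bijective on all the others. This makes the
components definable in the quotient ring, and a comparison of two
opposite Laurent expansions recovers the ring of operators itself.
Coding finite sequences by coefficients of polynomials is a classical
device, cf.\ \cite{KM}. The passage from definability to a single
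sentence adapts an argument of Kh\'elif \cite{Kh,AKNS}; to allow
infinitely generated centres we add Lemma \ref{unbounded}. The
counterexample uses a zero-one law, as Osin \cite{Os} did for groups,
and is modelled on Hall's centre-by-metabelian groups \cite{Ha}.

\section{Weak second order logic and skew fields of operator type}

\subsection{}\label{logic}
Rings are associative with $1$ and are viewed in the language
$\{+,-,\cdot,0,1\}$. We write $Z(Q)$ for the centre of $Q$ and
$\Frac R$ for the classical quotient ring of $R$. A division ring is
\emph{finitely generated} if it is generated as a division ring by a
finite set. It is \emph{finitely generated over its centre} if it is
generated as a division ring by a finite set and its centre.

Definable means definable with parameters. A subset of $Q^n$ is
\emph{Diophantine} if it is a projection of the solution set of a
finite system of equations, in noncommuting unknowns, with
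coefficients in $Q$.

\emph{Weak second order logic} extends first-order logic by
quantifiers over finite relations of each arity. In an infinite
structure it can speak of finite sequences of elements and of
recursions along them. It can also speak of natural numbers, as
cardinalities of finite sets, with their addition and multiplication.
Hence it expresses every arithmetical relation, that is, every relation
definable in $(\NN,+,\cdot)$. We refer to \cite{KMS} for these
standard facts, and borrow from there the following term.

\begin{definition}
A ring $Q$ is \emph{rich} if for each $n\geq 1$ there is a formula
$\varphi_n(\bar x;\bar y)$, with parameters, such that the sets
$\{\bar a\in Q^n \mid Q\models\varphi_n(\bar a;\bar b)\}$, for
$\bar b$ ranging over all tuples from $Q$, are exactly the finite
subsets of $Q^n$.
\end{definition}

\subsection{}\label{types}
For a division ring $E$ with a derivation $\delta$ or an automorphism
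$\sigma$, let $E(t;\delta)$ and $E(t;\sigma)$ be the quotient division
rings of the corresponding Ore extensions \cite{Co}. A crossed product
\cite{Pa} is written
\[
E*G=\bigoplus_{g\in G}Eu_g,\qquad u_1=1 .
\]
The group $G$ acts on $Z(E)$ by $g(f)=u_gfu_g^{-1}$. If $G$ is
polycyclic-by-finite, then $E*G$ is noetherian and has an artinian
classical quotient ring.

\begin{definition}
A ring $Q$ is of \emph{type I} if $Q=E(t;\delta)$, where $E$ is a
division ring of characteristic $0$ and $\delta$ does not vanish on
$Z(E)$.

It is of \emph{type II} if $Q=\Frac(E*G)$, where $E$ is a division
ring, $G$ is an infinite polycyclic-by-finite group, and some tuple
$f=(f_1,\ldots,f_m)\in Z(E)^m$ has trivial stabilizer in $G$.

A division ring $D$ is of \emph{operator type} if $D\otimes_kB$ is of
type I or II for some subfield $k\subseteq Z(D)$ and some nonzero
finite dimensional $k$-algebra $B$.
\end{definition}

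No finiteness condition is placed on $E$. The two types can often be
recognized from a single element.

\begin{lemma}\label{recognize}
Let $D$ be a division ring and let $x\in D$ be noncentral.

(a) If $D$ has characteristic $0$ and is generated by elements that
are killed by powers of $\ad x$, then $D$ is of type I.

(b) Suppose that $D$ is generated by nonzero elements $d$ with
$xdx^{-1}=\gamma_d d$ and $\gamma_d\in Z(D)$, and that the $\gamma_d$
generate an infinite, finitely generated group. Then $D$ is of type II.
\end{lemma}

\begin{proof}
(a) Let $E$ be the centralizer of $x$ and let $N$ be the ring of all
elements killed by a power of $\ad x$. Since $N\neq E$, there is an
element $a$ with $0\neq[a,x]\in E$. Then $t=a[a,x]^{-1}$ satisfies
$[t,x]=1$. By the Jacobi identity $\delta=\ad t$ preserves $E$, and
$\delta(x)=1$ with $x\in Z(E)$. For $e\in E$ we have
$[et^i,x]=iet^{i-1}$. Hence the powers of $t$ are left independent
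over $E$, and they span $N$ by induction on the order of nilpotence.
So $N=E[t;\delta]$. Its fractions form a division subring containing
the generators of $D$.

(b) After replacing $x$ by a power, the group $\Gamma$ generated by
the $\gamma_d$ is free abelian of positive finite rank. The
eigenspaces $D_\gamma=\{d\mid xdx^{-1}=\gamma d\}$, $\gamma\in\Gamma$,
are nonzero and independent. Their sum is a crossed product $E*\Gamma$
with $E=D_1$. It is a noetherian domain containing the generators, so
its quotient ring is $D$. The element $x\in Z(E)$ has trivial
stabilizer, as $u_\gamma xu_\gamma^{-1}=\gamma^{-1}x$.
\end{proof}

\subsection{}\label{list}
We now list the examples. Here $k$ denotes a field.

\begin{proposition}\label{examples}
The following division rings are of operator type.
\begin{enumerate}
\item The skew field $\Frac\DD(X)$ of the ring of differential
operators on a smooth irreducible affine $k$-variety $X$ of positive
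dimension, in characteristic $0$. This includes
$D_n(k)=\Frac\DD(\mathbb{A}^n_k)$, $n\geq1$.
\item $\Frac U(\g)$ for a nonabelian finite dimensional Lie algebra
$\g$ over $k$, in characteristic $0$. If $k$ is algebraically closed,
also every noncommutative $\Frac(U(\g)/P)$ with $P$ completely prime.
\item The skew field of a quantum torus
$k\langle x_1^{\pm1},\ldots,x_n^{\pm1}\mid x_ix_j=q_{ij}x_jx_i\rangle$
in which some $q_{ij}$ is not a root of unity; $\Frac U_q(\g)$ for $\g$
simple and $q\in k^\times$ not a root of unity; and $\Frac k[\Gamma]$
for a finitely generated, torsion-free, nonabelian nilpotent
group $\Gamma$.
\item $K(t;\sigma)$ and $K(t;\delta)$, where $K/k$ is a finitely
generated field extension, $\sigma$ is a $k$-automorphism of infinite
order, and $\delta$ is a nonzero $k$-derivation in characteristic $0$.
\item The fixed ring $\Frac(K\rtimes\Lambda)^W$, where $K/k$ is
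finitely generated, $\Lambda\cong\ZZ^s$ with $s\geq1$, $W$ is finite,
and $\Lambda\rtimes W$ acts faithfully on $K$ over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{recognize}(a) to a regular function that is
transcendental over $k$.

(2) Over an algebraically closed field of characteristic $0$, every
nonabelian $\g$ has a noncentral ad-nilpotent element. If $\g$ is not
solvable, take a root vector of a Levi subalgebra. If it is nilpotent,
take any noncentral element. Otherwise $[\g,\g]$ is not central, and
it consists of ad-nilpotent elements by Lie's theorem. For general $k$
such an element exists over a finite extension $B$ of $k$. So Lemma
\ref{recognize}(a) applies to
$\Frac U(\g)\otimes_kB=\Frac U(\g\otimes_kB)$. For $U(\g)/P$, use the
image of $\g$.

(3) Apply Lemma \ref{recognize}(b) to a suitable $x_i$, to a Cartan
generator $K_i$, and to a noncentral element of the second centre of
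$\Gamma$, respectively.

(4) Take $E=K$. For $\sigma$, let $f$ be a tuple generating $K$
over $k$.

(5) Put $\widetilde D=\Frac(K\rtimes\Lambda)$, $D=\widetilde D^W$ and
$G=\Lambda\rtimes W$. The ring $Q=\Frac(K\rtimes G)=\widetilde D\rtimes W$
is of type II. It is simple artinian, because the skew group ring of a
faithful action on a field is simple. The simple $Q$-module
$\widetilde D$ has endomorphism ring $D^{\mathrm{op}}$. Hence
$Q\cong M_r(D)=D\otimes_kM_r(k)$ for some $r$.
\end{proof}

Let $k$ be algebraically closed of characteristic $0$. By work of
Van den Bergh (see \cite{VdB}, \cite[\S 13]{SV} and \cite{PV}), the
function field of a three-dimensional Sklyanin algebra whose
translation has infinite order is a fixed ring $k(C)(t;\sigma)^{\ZZ/2}$.
Here $C$ is an elliptic curve, $\sigma$ is a translation of infinite
order, and the involution acts by negation on $C$ and sends $t$ to
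$t^{-1}$. We call these the \emph{Sklyanin function fields}. They are
instances of (5), so (4) and (5) cover all centrally infinite members
of Artin's list. This is our only use of the identification.

\section{Definability of the finite subsets}

\subsection{}
The following theorem is the basis of all our positive results.

\begin{theorem}\label{rich}
Let $D$ be a division ring of operator type. Then:

(a) $D$ is rich. In particular, it interprets $(\NN,+,\cdot)$ and its
first-order theory is undecidable.

(b) If $D$ has characteristic $0$, then $\NN$ is a Diophantine subset
of $D$. Consequently, for some finitely generated subring $R$, no
algorithm decides whether a finite system of equations with
coefficients in $R$ has a solution in $D$.
\end{theorem}

We give a criterion for richness in \S\ref{coding}, verify it for the
two types in \S\ref{typeI} and \S\ref{typeII}, and complete the proof
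in \S\ref{proofrich}.

\subsection{}\label{coding}
Let $Q$ be a nonzero ring and $G$ an infinite group. Let
$A=\bigoplus_{g\in G}A_g$ be an additive subgroup of $Q$, not
necessarily a subring. Write $\pi_g\colon A\to A_g$ for the projections
and $\supp a=\{g\mid\pi_g(a)\neq0\}$.

\begin{lemma}\label{code}
The ring $Q$ is rich, provided that:
\begin{enumerate}
\item[(i)] each $A_g$ contains a unit $u_g$ of $Q$ with
$A_hu_g=A_{hg}$ for all $h\in G$;
\item[(ii)] each element of $Q$ equals $a^{-1}b$ with $a,b\in A$ and
$a$ a unit of $Q$;
\item[(iii)] $A$ is definable, and the maps $\pi_g$, $g\in G$, are
exactly the members of a definable family of maps indexed by a
definable set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w,v\in A$ put $w|v=\sum_{g\in\supp v}\pi_g(w)$. This operation is
definable by (iii). Indeed, $w|v$ is the element of $A$ whose $g$-th
component is $\pi_g(w)$ when $\pi_g(v)\neq0$, and $0$ otherwise.

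For $w_1,\ldots,w_n,b,z\in A$, let $X$ be the set of tuples
\[
\bigl((w_1|bu)\,u^{-1},\ldots,(w_n|bu)\,u^{-1}\bigr),
\]
where $u$ runs over those components $\pi_g(z)$ that are units of $Q$
and satisfy $bu\in A$. The sets $X$ are finite and uniformly definable.

Every finite set $\{(a_{i1},\ldots,a_{in})\mid1\leq i\leq r\}\subset A^n$
arises in this way. Choose a nonempty finite set $F\subset G$
containing all $\supp a_{ij}$. Since $G$ is infinite, there are
$g_1,\ldots,g_r$ for which the sets $Fg_i$ are pairwise disjoint. Put
\[
b=\sum_{h\in F}u_h,\qquad z=\sum_iu_{g_i},\qquad
w_j=\sum_ia_{ij}u_{g_i}.
\]
By (i), $\supp(bu_{g_i})=Fg_i$ and $w_j|bu_{g_i}=a_{ij}u_{g_i}$, as
required.

Now use this family with $2n$ in place of $n$, and take images under
the definable partial map
$(a_1,b_1,\ldots,a_n,b_n)\mapsto(a_1^{-1}b_1,\ldots,a_n^{-1}b_n)$.
By (ii) we obtain exactly the finite subsets of $Q^n$.
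\end{proof}

\subsection{}\label{typeI}
We begin with differential operators.

\begin{proposition}\label{propI}
A ring $Q=E(t;\delta)$ of type I is rich, and $\NN$ is Diophantine
in it.
\end{proposition}

\begin{proof}
Choose $x\in Z(E)$ with $\delta(x)\neq0$. Since $\delta(x)\in Z(E)$,
we may replace $t$ by $\delta(x)^{-1}t$ and assume that $[t,x]=1$.
Embed $Q$ in the division ring $E((t^{-1};\delta))$ of formal
pseudodifferential operators. Thus each $w\in Q$ has an expansion
$w=\sum_ic_i(w)t^i$, where $c_i(w)\in E$ vanishes for $i\gg0$.

For $n\in E$ define an additive map on $Q$ by
\[
L_n(w)=(wx-xw)\,t-nw .
\]
Because $[t^i,x]=it^{i-1}$ for all $i\in\ZZ$, and $x$ commutes with $E$,
\begin{equation}\label{euler}
c_i(L_n(w))=(i-n)\,c_i(w).
\end{equation}
Taking $n=0$ shows that $E$ is the centralizer of $x$. Moreover
$\ker L_n\neq0$ if and only if $n\in\ZZ$. Therefore
\[
\ZZ=\{n\in Q\mid nx=xn,\ \exists w,w'\ (ww'=1,\ (wx-xw)t=nw)\}
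\]
is Diophantine. By the four squares theorem so is $\NN$, and the order
on $\ZZ$ is definable.

Put $A_n=Et^n$ and $A=\bigoplus_{n\in\ZZ}A_n$. For $n\in\ZZ$,
equation \eqref{euler} gives
\[
\ker L_n=A_n,\qquad c_n(L_n(Q))=0,\qquad
A_i\subseteq L_n(Q)\ \text{ for } i\neq n .
\]
It follows that $A$ is the set of all $w$ that lie in $L_n(Q)$ for all
sufficiently negative $n\in\ZZ$. Indeed, the expansion of such an
element is finite in both directions, and the converse is clear. For
$w\in A$, the component $\pi_n(w)$ is the unique $a\in\ker L_n$ with
$w-a\in L_n(Q)$. This proves condition (iii) of Lemma \ref{code}.
Condition (i) holds with $u_n=t^n$, and (ii) holds because
$A\supseteq E[t;\delta]$.
\end{proof}

\subsection{}\label{typeII}
Now let $Q=\Frac(E*G)$ be of type II. Put $A=E*G$ and $A_g=Eu_g$. The
product $\widehat A=\prod_{g\in G}A_g$ is an $E$-bimodule containing
$A$, and we write its elements as formal sums. An element is
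\emph{homogeneous} if it lies in some $A_g$.

\begin{lemma}\label{expansions}
There are injective $E$-bimodule maps
$\iota^+,\iota^-\colon Q\to\widehat A$, equal to the identity on $A$,
such that
\begin{equation}\label{meet}
\iota^+(Q)\cap\iota^-(Q)=A .
\end{equation}
Moreover, there is an element $t=u_\tau$, with $\tau$ of infinite order
and $1-t$ invertible in $Q$, such that for all homogeneous $u$
\begin{equation}\label{geometric}
\iota^+\bigl(u(1-t)^{-1}\bigr)=\sum_{i\geq0}ut^i,\qquad
\iota^-\bigl(u(1-t)^{-1}\bigr)=-\sum_{i<0}ut^i .
\end{equation}
\end{lemma}

\begin{proof}
Choose a series
$1=G_0\triangleleft G_1\triangleleft\cdots\triangleleft G_s$ with
infinite cyclic factors, where $G_s$ is normal of finite index in $G$.
Since $G$ is infinite, $s\geq1$. We construct maps $\iota_i^\pm$
satisfying the first assertion for the division rings
$Q_i=\Frac(E*G_i)$, starting from $\iota_0^\pm=\mathrm{id}_E$.

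Let $\tau_i$ generate $G_i$ modulo $G_{i-1}$, and put $t_i=u_{\tau_i}$.
Then $Q_i=Q_{i-1}(t_i;\sigma_i)$, where $\sigma_i$ is conjugation by
$t_i$. An element $w\in Q_i$ has expansions $\sum_nw_n^+t_i^n$ and
$\sum_nw_n^-t_i^n$ in the skew Laurent series rings over $Q_{i-1}$ in
$t_i$ and in $t_i^{-1}$. Thus $w_n^+=0$ for $n\ll0$ and $w_n^-=0$ for
$n\gg0$. Set
\[
\iota_i^\pm(w)=\sum_n\iota_{i-1}^\pm(w_n^\pm)\,t_i^n .
\]
These maps are injective and restrict to the identity on $E*G_i$.
They are bimodule maps because $t_i$ normalizes $E$.

Suppose that $\iota_i^+(w)=\iota_i^-(v)$. By induction
$w_n^+=v_n^-\in E*G_{i-1}$ for each $n$. These coefficients vanish both
for $n\ll0$ and for $n\gg0$, so $w\in E*G_i$. This completes the
inductive step.

Localizing $A$ at the nonzero elements of $E*G_s$ gives an artinian
crossed product $Q_s*(G/G_s)$, which is therefore $Q$. So
$Q=\bigoplus_\gamma u_\gamma Q_s$, with $\gamma$ running over coset
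representatives that include $1$. Define
$\iota^\pm(\sum u_\gamma w_\gamma)=\sum u_\gamma\iota_s^\pm(w_\gamma)$.
The first assertion follows.

For the second, take $t=t_s$. Write $u=u_\gamma vt^n$ with $v$
homogeneous in $E*G_{s-1}$, and expand $(1-t)^{-1}$ in the two
geometric series.
\end{proof}

\begin{proposition}\label{propII}
A ring $Q$ of type II is rich. If it has characteristic $0$, then
$\NN$ is Diophantine in it.
\end{proposition}

\begin{proof}
Let $c_g^\pm(w)\in A_g$ be the $g$-th component of $\iota^\pm(w)$.
For $h=(h_1,\ldots,h_m)\in Q^m$ put
\[
L_{h,j}(w)=h_jw-wf_j,\qquad K_h=\bigcap_j\ker L_{h,j},\qquad
C_h=\sum_jL_{h,j}(Q).
\]
If $a\in A_g$, then $af_j=g(f_j)a$, because $g(f_j)$ is central in $E$.
Hence for $h\in E^m$
\begin{equation}\label{diagonal}
c_g^\pm(L_{h,j}(w))=(h_j-g(f_j))\,c_g^\pm(w).
\end{equation}
The tuples $g(f)$, $g\in G$, are pairwise distinct. Using
\eqref{diagonal} and the injectivity of $\iota^+$, we see that $K_h=0$
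for $h\in E^m$ outside the orbit of $f$, and that
\begin{equation}\label{split}
K_{g(f)}=A_g,\qquad c_g^\pm(C_{g(f)})=0,\qquad
A_\gamma\subseteq C_{g(f)}\ \text{ for }\gamma\neq g .
\end{equation}
In particular $E=K_f$ is definable, and so is the orbit
$P=\{h\in E^m\mid K_h\neq0\}$. We claim that
\begin{equation}\label{defA}
A=\bigcap_{h\in P}(K_h+C_h).
\end{equation}
The inclusion $\subseteq$ follows from \eqref{split}. Conversely,
suppose that $w\in a+C_{g(f)}$ with $a\in A_g$. Then
$c_g^+(w)=a=c_g^-(w)$. So an element $w$ of the right hand side
satisfies $\iota^+(w)=\iota^-(w)$, and $w\in A$ by \eqref{meet}.

For $w\in A$, the component $\pi_g(w)$ is the unique $a\in K_{g(f)}$
with $w-a\in C_{g(f)}$. Thus condition (iii) of Lemma \ref{code} holds.
Conditions (i) and (ii) are clear, so $Q$ is rich.

For the second statement, note that $E$ and $C_f$ are Diophantine.
The nonzero homogeneous elements are exactly the units $u$ with
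$uf_ju^{-1}\in E$ for all $j$, since such a unit lies in $K_h$ for
$h=ufu^{-1}$. So they form a Diophantine set. Let $t$ be as in Lemma
\ref{expansions}. We claim that a nonzero homogeneous $u$ is an
integral power of $t$ if and only if
\begin{equation}\label{power}
(1-u)(1-t)^{-1}\in E+C_f .
\end{equation}
If $u=t^n$, the left hand side is in $A\subseteq E+C_f$. Conversely,
$c_1^+-c_1^-$ vanishes on $E+C_f$. By \eqref{geometric}, condition
\eqref{power} then implies that $\sum_{i\in\ZZ}ut^i$ and
$\sum_{i\in\ZZ}t^i$ have the same component in $A_1$. That component
is $1$, so $ut^i=1$ for some $i$. Hence $t^\ZZ$ is Diophantine.

For $u=t^n$ the element
\[
y(u)=(1-u)(1-t)^{-1}(1-u^{-1})(1-t^{-1})^{-1}
=\sum_{0\leq i,j<|n|}t^{i-j}
\]
has component $|n|$ in $A_1$. In characteristic $0$ we conclude that
\[
\NN=\{e\in E\mid y(u)-e\in C_f\text{ for some }u\in t^\ZZ\},
\]
and this set is Diophantine.
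\end{proof}

\subsection{}\label{proofrich}
\emph{Proof of Theorem \ref{rich}.}
Let $Q=D\otimes_kB$ be of type I or II. A basis of $B$ containing $1$
identifies $Q$ with $D^r$. The ring operations of $Q$ become polynomial
maps with coefficients in $k$, and the embedding $D\to Q$ becomes
$d\mapsto(d,0,\ldots,0)$. So definable families and Diophantine sets of
$Q$ pull back to definable families and Diophantine sets of $D$.
By Propositions \ref{propI} and \ref{propII}, $D$ is rich, and $\NN$
is Diophantine in $D$ in characteristic $0$.

An infinite rich ring interprets $(\NN,+,\cdot)$, by \S\ref{logic}.
A structure that interprets it with parameters has an undecidable
theory \cite[\S 5.1]{DM}. The last statement of (b) follows from the
unsolvability of Hilbert's tenth problem over $\NN$ \cite{Ma}, with $R$
generated by the coefficients in the definition of $\NN$. \qed

\section{Characterization by a single sentence}

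\subsection{}
Call a countably infinite ring \emph{arithmetical} if it is isomorphic
to a ring on $\NN$ whose operations are arithmetical. In the next
theorem, $\theta$ and $\theta_D$ are first-order sentences without
parameters.

\begin{theorem}\label{rigid}
Let $D$ be a division ring of operator type, and let $D'$ range over
all division rings that are finitely generated over their centres.

(a) For every weak second order sentence $\Phi$ true in $D$, there is
a sentence $\theta$ true in $D$ such that $D'\models\theta$ implies
$D'\models\Phi$.

(b) If $D$ is finitely generated and arithmetical, there is a sentence
$\theta_D$ such that $D'\models\theta_D$ if and only if $D'\cong D$.

(c) Suppose that $Z(D)$ is finitely generated over an algebraically
closed subfield $k$. Suppose also that $D=\Frac(D_0\otimes_{k_0}k)$,
where $D_0$ is a finitely generated arithmetical division ring and
$k_0\subseteq k\cap Z(D_0)$ is a finitely generated field. Then there
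is a sentence $\theta_D$ such that, whenever $|D'|=|D|$, we have
$D'\models\theta_D$ if and only if $D'\cong D$.
\end{theorem}

The formulas that define the finite sets in $D$ may define infinite
sets in another model of its theory. The lemma in \S\ref{programs}
rules this out for $D'$. The theorem is proved in \S\ref{proofrigid}
and applied to the examples in \S\ref{applications}.

\subsection{}\label{programs}
Let $S$ be a subset of a division ring $D$ with centre $Z$.
A \emph{program over $S$} is a linearly ordered subset $Y\subseteq D$
in which every element lies in $S\cup Z$, or is a sum or product of two
earlier elements, or is the inverse of an earlier element. An element
lies in the division ring generated by $S\cup Z$ if and only if it lies
in a finite program over $S$. A union of two programs is a program:
list the first one, followed by the remaining elements of the second.

\begin{lemma}\label{unbounded}
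Suppose that some $M_r(D)$ contains an element $X$ transcendental over
$Z$. Then for each finite $S\subset D$ and each $N$, some element of
$D$ lies in no program over $S$ of size at most $N$.
\end{lemma}

\begin{proof}
We first show that for each $M$ there is a finite dimensional
$Z$-subspace $U\subset D$ with the following property:
\begin{equation}\label{denominator}
\text{if $Y$ is a program over $S$ and $|Y|\leq M$, then
$aY\subseteq U$ for some $0\neq a\in U$.}
\end{equation}
Such programs follow finitely many patterns. A pattern records which
element of $S$, or which operation on which earlier positions, is used
at each position, and it leaves the central entries as variables. It
therefore gives functions $y_1,\ldots,y_l\colon V\to D$, where
$V\subseteq Z^M$ is the set of values of the variables for which $0$
is never inverted. It suffices to treat one pattern. Give $V$ the
topology induced by the Zariski topology. We argue by noetherian
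induction on its closed subsets, so we may assume that $V$ is
irreducible.

Let $R$ be the ring of functions $V\to D$ given by polynomials over
$D$ in $M$ central variables. Expanding coefficients in a $Z$-basis of
$D$ shows that the zero set of an element of $R$ is closed. Since $V$
is irreducible, $R$ is a domain. It is noetherian, hence an Ore domain.

Call a function $y\colon V\to D$ rational if $ay\in R$ for some nonzero
$a\in R$. By the left Ore condition, the rational functions form a ring
and finitely many of them admit a common $a$. If $y$ is rational and
nowhere zero, with $ay=b\in R$, then $b\neq0$ and $by^{-1}=a$. So
$y^{-1}$ is rational too. Hence $y_1,\ldots,y_l$ are rational, and
$ay_1,\ldots,ay_l\in R$ for some nonzero $a\in R$. All values of $a$
and of the $ay_i$ lie in the finite dimensional span of their
coefficients. This deals with the points where $a$ does not vanish.
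The other points form a proper closed subset, which is covered by
induction. Thus \eqref{denominator} holds.

Suppose the lemma fails for $S$ and $N$. Then the entries of any matrix
in $M_r(D)$ lie in one program of size at most $M=r^2N$. With $U$ as in
\eqref{denominator}, for each $n$ there is a nonzero $a_n\in U$ with
$a_nX^n\in M_r(U)$.

The right $Z[X]$-module $M_r(U)Z[X]$ is finitely generated, so it is
free modulo torsion. Fix a basis of the free quotient, and define the
degree of a nonzero element as the largest degree of its coordinates.
Degrees are bounded on the image of the finite dimensional space
$M_r(U)$. The scalar matrix $a_n$ is not torsion, because it is
invertible and $X$ is transcendental. So the image of $a_nX^n$ has
degree at least $n$. This is a contradiction for large $n$.
\end{proof}

The lemma applies to every $D$ of operator type. Indeed, let
$Q=D\otimes_kB$ be of type I or II. The regular representation of $B$
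embeds $Q$ in some $M_r(D)$ as a $Z(D)$-algebra. The subring $E$ is a
centralizer in $Q$, by \S\ref{typeI} and \S\ref{typeII}, so it contains
$Z(D)$. The powers of $t$ are left independent over $E$, so $t$ is
transcendental over $Z(D)$.

\subsection{}\label{proofrigid}
\emph{Proof of Theorem \ref{rigid}.}
(a) Let $n\geq1$ bound the arities of the relation variables in $\Phi$.
By Theorem \ref{rich} there are formulas
$\varphi_1,\ldots,\varphi_{n+1}$, with a common tuple of parameters
$\bar p$, that define the finite subsets of $D,\ldots,D^{n+1}$. In any
division ring, for any value of $\bar p$, they define families
$\FF_1,\ldots,\FF_{n+1}$ of relations. Let $\theta$ assert that there
is a value of $\bar p$ for which the following hold.
\begin{enumerate}
\item Each $\FF_i$ contains the empty set and is closed under adjoining
one tuple.
\item $\Phi$ is true when its relation variables of arity $i$ range
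over $\FF_i$.
\item For all $i\leq n$, $X\in\FF_i$ and $S\in\FF_1$ there is an
element $z$ with the following property. No $Y\in\FF_1$ containing $z$
has both an order in $\FF_2$ making it a program over $S$, and an
injection into $X$ with graph in $\FF_{i+1}$.
\end{enumerate}
This is a first-order sentence. It is true in $D$, where (3) holds by
Lemma \ref{unbounded}.

Suppose that $D'\models\theta$. By (1), all finite relations belong to
the families $\FF_i$. Assume that some $X\in\FF_i$ with $i\leq n$ is
infinite. Let $S$ be a finite set generating $D'$ over its centre.
Every $z\in D'$ lies in a finite program over $S$, and this program
injects into $X$. This contradicts (3). So $\FF_1,\ldots,\FF_n$ consist
exactly of the finite relations, and (2) gives $D'\models\Phi$.

(b) Let $\bar d$ be a finite tuple generating $D$. Consider the
expressions built from variables for $\bar d$ and the symbols
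$0,1,+,-,\cdot,{}^{-1}$, coded by natural numbers. Let $T$ be the set
of those that are defined at $\bar d$, meaning that $0$ is never
inverted. Since $D$ is arithmetical, so is $T$.

By \S\ref{logic}, a weak second order sentence $\Phi$ expresses the
following: the ring is infinite, and there is a tuple $\bar d'$ at
which exactly the expressions in $T$ are defined, such that every
element is the value of one of them. For $e_1,e_2\in T$ we have
\[
e_1(\bar d)=e_2(\bar d)\iff(e_1-e_2)^{-1}\notin T .
\]
So if $D'\models\Phi$, then $e(\bar d)\mapsto e(\bar d')$ is an
isomorphism $D\to D'$. Now apply (a) to $\Phi$.

(c) In any division ring, let $\kappa$ be the set of central elements
that have an $n$-th root in the centre for every $n\geq1$. This set is
weak second order definable. In $D$ it equals $k$. Indeed, an element
of $Z(D)\setminus k$ is transcendental over $k$, so it has nonzero
value under some discrete valuation of the finitely generated
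extension $Z(D)/k$.

Choose generators $\bar d$ of $D_0$ that include generators of $k_0$,
and define $T$ as in (b). Let $\Phi$ express the following statements.
\begin{itemize}
\item $\kappa$ is an algebraically closed subfield. Its transcendence
degree over the prime field equals that of $k$ if the latter is finite,
and is infinite otherwise.
\item There is a tuple $\bar d'$ at which exactly the expressions in
$T$ are defined. Write $D_0'\supseteq k_0'$ for the resulting copies of
$D_0\supseteq k_0$.
\item We have $k_0'\subseteq\kappa$, and $D_0'$ and $\kappa$ are
linearly disjoint over $k_0'$. Every element is a fraction $a^{-1}b$
with $a,b$ in the subring generated by $D_0'$ and $\kappa$.
\end{itemize}
All of these concern only finite sequences and arithmetical relations.
So $\Phi$ is a weak second order sentence, and it is true in $D$.

If $D'\models\Phi$, then $D'=\Frac(D_0'\otimes_{k_0'}\kappa)$. If also
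$|D'|=|D|$, then $|\kappa|=|k|$, since $D_0$ is countable. Thus
$\kappa$ and $k$ have the same transcendence degree over the prime
field, and hence over $k_0'$ and $k_0$. The isomorphism $k_0\to k_0'$
therefore extends to an isomorphism $k\to\kappa$, and $D\cong D'$.
Again we finish by (a). \qed

\subsection{}\label{applications}
The hypotheses of Theorem \ref{rigid} hold for the standard examples.

\begin{corollary}\label{standard}
Let $D$ be one of the division rings in Proposition
\ref{examples}(1)--(4), with $k$ finitely generated or algebraically
closed, or let $D$ be a Sklyanin function field. Then a single sentence
characterizes $D$ up to isomorphism among all division rings that are
finitely generated over their centres and have the same cardinality as
$D$. If $k$ is finitely generated, the condition on the cardinality can
be omitted.
\end{corollary}

\begin{proof}
In cases (1)--(3) we have $D=\Frac R$, where $R$ is a finitely
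presented $k$-algebra and $R\otimes_kK$ is noetherian for every field
$K\supseteq k$. The same is true for the function field of a Sklyanin
algebra $S$. There one takes $R=S[g^{-1}]_0\cong S^{(3)}/(g-1)$, with
$g$ the central cubic element \cite{ATV,SV}.

If $k$ is finitely generated, then it is computable and equality in $R$
is recursively enumerable. Equality and the operations on fractions are
first-order definable in $R$. So $D$ is finitely generated and
arithmetical, and Theorem \ref{rigid}(b) applies.

If $k$ is algebraically closed, write $R=R_0\otimes_{k_0}k$, with $R_0$
finitely presented over a finitely generated subfield $k_0$. Expanding
Ore relations in a $k_0$-basis of $k$ shows that $R_0$ is an Ore
domain. As above, $D_0=\Frac R_0$ is finitely generated and
arithmetical, and $D=\Frac(D_0\otimes_{k_0}k)$. The ring
$D\otimes_kZ(D)$ is a localization of $R\otimes_kZ(D)$, so it is
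noetherian. A strictly ascending chain of fields
$k\subseteq k_i\subseteq Z(D)$ would give a strictly ascending chain of
ideals in it, namely the kernels of the maps to $D\otimes_{k_i}Z(D)$.
Hence $Z(D)/k$ is finitely generated, and Theorem \ref{rigid}(c)
applies.

In case (4), the field $K$ with $\sigma$ or $\delta$ is defined over a
finitely generated subfield $k_0\subseteq k$, and we take $k_0=k$ if
$k$ is finitely generated. The corresponding Ore skew field $D_0$ is
finitely generated and computable. Since $Z(D)\subseteq K$, the
extension $Z(D)/k$ is finitely generated. The same two parts of the
theorem apply.
\end{proof}

Over arbitrary base fields we obtain the following analogue of the
classification of free associative algebras in \cite{KM}.

\begin{corollary}\label{weyl}
Let $k,k'$ be fields of characteristic $0$ and let $n,m\geq1$. Then
$D_n(k)$ and $D_m(k')$ are elementarily equivalent if and only if $n=m$
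and the fields $k,k'$ satisfy the same weak second order sentences.
\end{corollary}

\begin{proof}
Suppose they are elementarily equivalent. By Theorem \ref{rigid}(a)
they satisfy the same weak second order sentences, and hence so do
their centres $k$ and $k'$. One such sentence says that the division
ring is generated over its centre by $2n$ elements satisfying the Weyl
relations. Since the Weyl algebra is a simple Ore domain, we get
$D_m(k')\cong D_n(k')$ as $k'$-algebras. This forces $m=n$ by
\cite{GK}.

Conversely, an element of $D_n(k)$ is represented by two finite lists
of coefficients. Equality and the ring operations on such
representatives are weak second order definable in $k$, by formulas
that do not depend on $k$.
\end{proof}

In particular, $D_1(\overline{\QQ})$ and $D_1(\CC)$ are not
elementarily equivalent, although their centres are.

\section{Elementarily equivalent skew fields that are not isomorphic}

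\subsection{}
We now show that the problem has a negative answer for general
finitely generated division rings, even within the class of operator
type.

\begin{theorem}\label{negative}
There are $2^{\aleph_0}$ pairwise nonisomorphic, elementarily
equivalent division rings of characteristic $0$. Each of them is of
type II and is generated by three elements.
\end{theorem}

\begin{proof}
Give $\Omega=\{\pm1\}^\ZZ$ the uniform product measure. For
$\ep\in\Omega$, let $T_\ep$ be the $\QQ$-algebra with invertible
generators $x_i,y_i$, $i\in\ZZ$, and relations
\[
x_ix_j=x_jx_i,\qquad y_iy_j=y_jy_i,\qquad
x_iy_j=\ep_{j-i}\,y_jx_i .
\]
It is a directed union of quantum tori, hence an Ore domain. It has an
automorphism $\sigma$ with $\sigma(x_i)=x_{i+1}$ and
$\sigma(y_i)=y_{i+1}$. Put
\[
R_\ep=T_\ep[t^{\pm1};\sigma],\qquad
D_\ep=\Frac R_\ep=(\Frac T_\ep)(t;\sigma).
\]
The division ring $D_\ep$ is generated by $x_0,y_0,t$. It is of
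type II, because $x_0^2$ is central in $\Frac T_\ep$ and has an
infinite $\sigma$-orbit. Replacing each $y_j$ by $y_{j+1}$ shows that
$D_\ep\cong D_{\ep'}$, where $\ep'_n=\ep_{n+1}$.

The bases of ordered monomials identify all the rings $R_\ep$ with one
countable set. Addition does not depend on $\ep$, and the product of
two given elements depends on only finitely many coordinates of $\ep$.
By induction on formulas, the set of those $\ep$ for which $R_\ep$
satisfies a given formula at a given tuple is Borel. The ring $D_\ep$
is interpreted in $R_\ep$ by formulas independent of $\ep$. So for each
sentence $\theta$ the set $\{\ep\mid D_\ep\models\theta\}$ is Borel. It
is also invariant under the shift. The shift is ergodic, so this set
has measure $0$ or $1$.

There are countably many sentences. Hence all $D_\ep$ have the same
theory as $\ep$ runs over some Borel set $\Omega_0$ of measure $1$.
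Such a set has cardinality $2^{\aleph_0}$.

Finally, $\ep$ is determined by the triple $(x_0,y_0,t)$, since
\[
\ep_j=x_0y_jx_0^{-1}y_j^{-1},\qquad y_j=t^jy_0t^{-j}.
\]
A countable division ring has only countably many triples, so it is
isomorphic to $D_\ep$ for at most countably many $\ep$. Therefore
$\Omega_0$ yields $2^{\aleph_0}$ isomorphism types.
\end{proof}

\subsection{}
We end with a comment on the hypotheses.

\begin{remark}
Theorem \ref{negative} shows that the arithmetical hypothesis cannot be
dropped from Theorem \ref{rigid}(b). We do not know whether every
finitely generated, arithmetical, centrally infinite division ring is
characterized by one sentence. Our argument for $E(t;\sigma)$ uses the
action of $\sigma$ on the centre of $E$. For example, it does not treat
$k_q(x,y)(t;\sigma)$ when $q$ is not a root of unity and $\sigma$ is a
hyperbolic monomial automorphism. It also gives no information about
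commutative fields such as $\CC(t)$.
\end{remark}

\end{document}
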